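\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\xo}{\mathbb{X}_0}
\newcommand{\ul}{\underline{u}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\step}[1]{\smallskip\noindent\textit{\textbf{#1}}}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{\textit{Proof of #1:}}}

\begin{document}

\title[Infinite multiplicity in star-shaped domains]{Infinite Multiplicity for Critical Singular and Concave Problems driven by Mixed Local-Nonlocal Operators in Star-shaped Domains}
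\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
-\Delta u+\epsilon(-\Delta)^s u=\frac{\la}{u^{\delta}}+u^{2^*-1}\text{ in }\Om,\qquad u=0\text{ in }\R^N\setminus\Om,
\]
where $\Om$ is a bounded smooth star-shaped domain, $|\delta|<1$ and $\epsilon>0$ is arbitrary. The theory of this problem has aimed at two solutions below an extremal value of $\la$. We prove that, whenever $N+4s>6$, there is an open interval of values of $\la$ for which the problem has infinitely many positive solutions, with energies tending to infinity, and also a solution of infinite energy. No symmetry and no small parameter are involved. The proof rests on a compactness theorem that needs no energy bound, and on a modification of the energy functional that moves its critical points at infinity to other values of $\la$.
\end{abstract}

\maketitle

\section{Introduction}

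This paper concerns the critical problem
\begin{equation}\tag{$P_\la$}\label{P}
\begin{aligned}
\cL u:=-\Delta u+\epsilon(-\Delta)^s u&=\frac{\la}{u^{\delta}}+u^{r}\text{ in }\Om,\\
u>0\text{ in }\Om,\quad u&=0\text{ in }\R^N\setminus\Om,
\end{aligned}
\end{equation}
where $\Om\subset\R^N$, $N\ge3$, is a bounded smooth domain, $s\in(0,1)$, $r=2^*-1=\frac{N+2}{N-2}$, $\delta\in(-1,1)$ and $\la>0$. The first term on the right is singular if $\delta>0$ and concave if $\delta<0$. The operator $(-\Delta)^s$ has symbol $|\xi|^{2s}$. The constant $\epsilon>0$ is fixed and arbitrary, so every other normalization is covered.

For $\epsilon=0$, there is a threshold $\Lambda$ such that \eqref{P} has two solutions for $\la<\Lambda$ and none for $\la>\Lambda$. This is due to Ambrosetti-Brezis-Cerami \cite{ABC} in the concave case and to Haitao \cite{Hai} in the singular case. In a ball, the concave problem has exactly two solutions for every $\la<\Lambda$ \cite{Tang}.

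For the mixed operator, Biagi-Vecchi \cite{BV1,BV2} found a second solution when both $\epsilon$ and $\la$ are small. They reached the whole interval $(0,\Lambda)$ when $N=3$ and $s<\frac12$. Dhanya-Pramanik \cite{DP} then proved global multiplicity results for singular problems driven by $-\Delta_p+(-\Delta_q)^s$. For $p=q=2$ and critical growth, their range is again $N=3$, $s<\frac12$. The obstacle in higher dimensions is a competition between two terms. A bubble of width $\ell$ gains an energy of order $\ell^{(N-2)/2}$ from the first solution, and pays $\epsilon\ell^{2-2s}$ to the nonlocal term. The cost dominates when $N+4s>6$, in particular for every $s$ if $N\geq6$.

We show that in this range the local picture is not a guide to the solution set. Throughout the paper we assume that
\begin{equation}\tag{$H$}\label{H}
N+4s>6\qquad\text{and}\qquad t\Om\subset\Om\ \text{ for all }t\in(0,1].
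\end{equation}
The energy space is $\xo:=H^1_0(\Om)$, whose elements are extended by zero. It carries the scalar product $\langle\cdot,\cdot\rangle$ of the norm
\[
\|u\|^2:=\int_\Om|\na u|^2\,dx+\epsilon[u]_s^2,\qquad [u]_s^2:=\int_{\R^N}|\xi|^{2s}|\hat u|^2\,d\xi .
\]
Let $d(x)$ be the distance to $\partial\Om$, let $X:=C^1_0(\overline\Om)$, and let $\cP$ be the set of $u\in X$ such that $u\ge cd$ in $\Om$ for some $c>0$.

\begin{definition}
A \emph{solution} of \eqref{P} is a function $u\in\cP$ such that
\[
\langle u,\varphi\rangle=\int_\Om(\la u^{-\delta}+u^r)\varphi\,dx\quad\text{for all }\varphi\in\xo .
\]
Its \emph{energy} is $I_\la(u):=\frac12\|u\|^2-\frac{\la}{1-\delta}\int_\Om u^{1-\delta}\,dx-\frac1{2^*}\int_\Om u^{2^*}dx$.
\end{definition}

These are in particular weak solutions in the sense of \cite{BV1,BV2,DP}. Our main result is the following.

\begin{theorem}[Infinite multiplicity]\label{main}
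Assume \eqref{H}, and let $\epsilon>0$ and $|\delta|<1$. There exist a non-empty open interval $\mathcal J\subset(0,\infty)$ and $c>0$ such that, for every $\la\in\mathcal J$,
\begin{itemize}
\item[(a)] \eqref{P} has a sequence of solutions $u_j$ with $I_\la(u_j)\to\infty$ and $\|u_j\|_\infty\to\infty$,
\item[(b)] the number $\mathcal N(\la,E)$ of solutions with energy at most $E$ satisfies
\[
\limsup_{E\to\infty}\mathcal N(\la,E)/E\ge c .
\]
\end{itemize}
\end{theorem}

These solutions accumulate on a singular one.

\begin{theorem}[Solutions of infinite energy]\label{singular}
For every $\la\in\mathcal J$ there is $u_*\in H^s(\R^N)\cap L^r(\Om)$, with $u_*\geq cd$ in $\Om$ and $u_*=0$ outside $\Om$, which solves the equation in \eqref{P} in the sense of distributions and does not belong to $L^{2^*}(\Om)$. It is a limit in $L^r(\Om)$ of solutions of \eqref{P}.
\end{theorem}

Thus, in a ball, an arbitrarily small nonlocal term turns the two solutions of \cite{Tang} into infinitely many for a whole interval of $\la$. The multiplicity cannot come from the topology of $\Om$, which is trivial. It is also not a phenomenon of small $\la$, for which the solution is unique (Proposition \ref{small}).

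The closest result we know for $\cL$ is that of Bhakta-Biswas-Das \cite{BBD}. They obtain infinitely many \emph{sign-changing} solutions for an odd superlinear perturbation of the critical power. Positive solutions with unbounded energy were found for the prescribed scalar curvature equation on the sphere by Chen-Lin \cite{CL}. Towers of positive bubbles were constructed for perturbed Yamabe-type equations by Premoselli \cite{Pre}. These works suggest a heuristic for Theorem \ref{main}: under \eqref{H}, the balance between gain and cost lets each bubble carry a much narrower one. Our proof does not use this picture and does not describe the shape of the solutions. We do not locate $\mathcal J$, and we make no claim for $N+4s\le6$, for general domains, or for quasilinear operators.

We now describe the two tools behind these theorems.

\subsection{Compactness without energy bounds}

The first tool says that solutions can blow up only on a limit that is itself singular.

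\begin{theorem}[Compactness]\label{compact}
Assume \eqref{H} and let $u_j$ solve $(P_{\la_j})$. Up to a subsequence, $\la_j\to\la\in[0,\infty)$ and $u_j\to u$ in $L^r(\Om)$. If $u\in L^{2^*}(\Om)$, then $u_j\to u$ in $C^1(\overline\Om)$. This is the case if the energies are bounded above, and also if $\la=0$.
\end{theorem}

Compactness of bounded-energy solutions in high dimensions goes back to Devillanova-Solimini \cite{DS}. It was extended to $\cL$ in \cite{BBD} for perturbations $|u|^{p-2}u$, where $p>2+\frac{4s}{N-2}$ if $N+4s>6$. Our perturbation lies on the other side of that exponent. Instead of a bubble decomposition, we apply a Pohozaev inequality to the part of $u_j$ generated by its large values.

\subsection{Solutions at every energy level}

Theorem \ref{main} follows from the next statement, whose point is that $\theta$ and $W$ do not depend on $E$.

\begin{theorem}\label{window}
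Assume \eqref{H}. There exist $\theta,W,E_0>0$ with the following property. For every $E\ge E_0$ there is a closed interval of length $\theta$ such that, for each $\la$ in it, \eqref{P} has a solution with $|I_\la(u)-E|\le W$.
\end{theorem}

To prove it, we count modulo two the solutions with energy below $E$. The count is odd for small $\la$ and even for large $\la$. We show that it cannot change across a short interval of $\la$ whose endpoints carry no solution with energy near $E$. Under the Palais-Smale condition, this would follow by comparing sublevel sets. But that condition fails at solutions of lower energy carrying $k\ge1$ bubbles, and these may lie over the same interval. We therefore modify the functional so that a function carrying $k$ very narrow bubbles sees a larger parameter $\sigma(k)$ of our choice. The modification is supercritical in the sense of Pohozaev, and for this reason it creates no new critical points.

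This argument was suggested by an analogy with Chekanov's theorem \cite{Che}, in which Lagrangian intersections persist under perturbations smaller than the energy of one bubble. It also uses the interleaving of sublevel sets, as in \cite{MP,CEH}, and the Rayleigh quotient with prescribed energy of Il'yasov \cite{Il}.

The paper is organized as follows. Section \ref{s:compact} proves Theorem \ref{compact}, and Section \ref{s:small} treats small values of $\la$. Section \ref{s:modified} introduces the modified functional. Section \ref{s:infinite} proves Theorems \ref{window}, \ref{main} and \ref{singular}. Two appendices contain the linear theory and the facts on degree that we use.

\medskip
\textbf{Notations.}
\begin{itemize}
\item We set $a:=\frac{N-2}2$ and $m:=2+\frac{2s}{a}$. Since $r=1+\frac2a$, the inequality $N+4s>6$ is equivalent to $m>r$.
\item We write $f_\la(t):=\la t^{-\delta}+t^r$ and $\cE:=S^{N/2}$, where $S$ is the best Sobolev constant.
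\item Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,s,\epsilon,\delta,\Om$. We write $f_1\sim f_2$ if $cf_2\le f_1\le Cf_2$.
\item We fix a smooth non-decreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,\frac14]$, $\vartheta=1$ on $[\frac34,\infty)$ and $\vartheta'\le4$.
\item Integrals without a domain are over $\Om$.
\end{itemize}

\section{Compactness}\label{s:compact}

In this section we prove Theorem \ref{compact}, for a slightly more general equation that is needed later. Fix $\varrho$ with $\max\{\delta,2s-1,0\}<\varrho<1$. Let $Y$ be the space of functions with $\|\mu\|_Y:=\|d^\varrho\mu\|_\infty<\infty$. By Hardy's inequality, $Y$ embeds in the dual of $\xo$. We denote by $G$ the inverse of $\cL$ with zero exterior data. The following facts are proved in Appendix \ref{a:linear}.

\begin{lemma}\label{linear}
\begin{itemize}
\item[(a)] $G$ is bounded from $Y$ to $C^{1,\alpha}(\overline\Om)$ for some $\alpha>0$, hence compact from $Y$ to $X$.
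\item[(b)] $G$ is an integral operator whose kernel satisfies
\begin{equation}\label{green}
G(x,y)\sim|x-y|^{2-N}\min\Big\{1,\frac{d(x)d(y)}{|x-y|^2}\Big\}.
\end{equation}
\item[(c)] If $u\in L^{2^*}(\Om)$ and $u=G\mu$ with $|\mu|\le C_1(d^{-\varrho}+|u|^r)$ for some $C_1$, then $u\in X$.
\end{itemize}
\end{lemma}

In particular, $G$ is bounded on $L^1(\Om)$, $G(x,y)\ge c\,d(x)d(y)$, and $G(d^{-\delta})\sim d$. The next lemma uses the scaling argument of Ros-Oton and Serra \cite{RS}.

\begin{lemma}[Pohozaev inequality]\label{pohozaev}
If $\mu\in Y$ and $v=G\mu$, then
\[
\epsilon(1-s)[v]_s^2\le-\int\mu\,(x\cdot\na v+av)\,dx .
\]
\end{lemma}

\begin{proof}
For $t\ge1$, the function $v_t(x):=v(tx)$ belongs to $\xo$ by \eqref{H}. The Cauchy-Schwarz inequality and scaling give
\[
\int\mu v_t=\langle v,v_t\rangle\le t^{-a}\|\na v\|_2^2+\epsilon\, t^{-a-1+s}[v]_s^2,
\]
with equality at $t=1$. Since $v$ is Lipschitz and $\mu\in L^1(\Om)$, we may compare the right derivatives at $t=1$. This yields $\int\mu\,x\cdot\na v\le-a\|v\|^2-\epsilon(1-s)[v]_s^2$, and $\|v\|^2=\int\mu v$.
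\end{proof}

For $M\ge1$, put $\Psi_M(t):=t_+^{2^*}\vartheta(t/M-1)$. Then $\Psi_M(t)=0$ for $t\le M$, $\Psi_M(t)=t^{2^*}$ for $t\geq2M$, and
\[
2^*\Psi_M(t)\le t\Psi_M'(t)\le Ct_+^{2^*}.
\]
For $\la>0$ and $\kappa\in[0,1]$ we consider the perturbed problem
\begin{equation}\label{pert}
u\in\cP,\qquad u=Gf(u),\qquad f:=f_\la+\kappa\Psi_M' .
\end{equation}
For $\kappa=0$ this is \eqref{P}. Let $F$ be the primitive of $f$ vanishing at $0$. Since $2^*a=N$,
\begin{equation}\label{defect}
NF(t)-atf(t)\le c_\delta\la t^{1-\delta},\qquad c_\delta:=\frac N{1-\delta}-a>0,
\end{equation}
with equality for $t\le M$. The constants in the next two lemmas do not depend on $\la,\kappa,M$.

\begin{lemma}\label{refined}
If $u$ solves \eqref{pert}, $v\in\xo$ and $0\le v\le u$, then $\int v^m\le C[v]_s^2$.
\end{lemma}

\begin{proof}
\textit{\textbf{Step 1:}} For every ball $B=B_\ell(x_0)\subset\R^N$,
\begin{equation}\label{morrey}
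\frac1{|B|}\int_Bu\,dx\le A_0\ell^{-a},
\end{equation}
where $A_0$ depends only on the data.

Let first $\ell\le\ell_0$, with $\ell_0$ small, and let $B$ meet $\Om$. There is a ball $B'=B_\ell(x_1)\subset\Om$ with $|x_1-x_0|\le3\ell$ and $d\ge\ell$ on $B'$. We claim that
\[
\frac1{|B|}\int_{B\cap\Om}G(x,y)\,dx\le C\,G(x',y)\qquad\text{for all }x'\in B',\ y\in\Om .
\]
If $|y-x_0|\ge2\ell$, this follows from \eqref{green}, because $d(x)\le6d(x')$ and $|x'-y|\le6|x-y|$ for $x\in B\cap\Om$. If $|y-x_0|<2\ell$, then $G(x',y)\ge c\ell^{2-N}\min\{1,d(y)/\ell\}$. On the other hand, $d(x)\le d(y)+|x-y|$ gives
\[
G(x,y)\le C|x-y|^{2-N}\min\{1,d(y)/|x-y|\},
\]
and averaging over $B$ proves the claim.

Multiplying by $f(u(y))$ and integrating, we see that the mean of $u$ over $B$ is at most $C\iota$, where $\iota:=\inf_{B'}u$. Moreover $G\ge c\ell^{2-N}$ on $B'\times B'$ and $f(u)\ge u^r$, so $\iota\ge c\ell^2\iota^r$. Hence $\iota\le C\ell^{-a}$. For $\ell>\ell_0$, a covering argument gives $\int u\le C$, and \eqref{morrey} follows as well.

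\step{Step 2:} We conclude as in Ledoux's proof of the refined Sobolev inequality \cite{Led}. Let $v_\ell(x)$ be the mean of $v$ over $B_\ell(x)$ and let $t=2A_0\ell^{-a}$. By \eqref{morrey}, $|\{v>t\}|\le4t^{-2}\|v-v_\ell\|_2^2$. Since $a(m-2)=2s$, Plancherel's theorem gives
\[
\int v^m\le C\int_0^\infty\ell^{-2s}\|v-v_\ell\|_2^2\frac{d\ell}\ell
\le C\int_{\R^N}\int_0^\infty\ell^{-2s}\min\{1,\ell^2|\xi|^2\}\frac{d\ell}\ell\,|\hat v|^2d\xi= C[v]_s^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{apriori}
There is $\Lambda_1>0$ such that every solution of \eqref{pert} satisfies
\[
\la\le\Lambda_1,\qquad[u]_s^2+\int u^m\le C\la^{\frac2{1+\delta}},\qquad u\ge c\la^{\frac1{1+\delta}}d .
\]
\end{lemma}

\begin{proof}
Fix a ball $B\Subset\Om$ and let $\iota:=\inf_Bu>0$. Then $\iota\ge c\,\iota\inf_{t>0}f_\la(t)/t$. This infimum tends to infinity with $\la$, so $\la$ is bounded. Lemma \ref{pohozaev}, an integration by parts, \eqref{defect} and the fractional Poincar\'e inequality give
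\[
\epsilon(1-s)[u]_s^2\le\int\big(NF(u)-auf(u)\big)\le c_\delta\la\int u^{1-\delta}\le C\la[u]_s^{1-\delta}.
\]
With Lemma \ref{refined}, this proves the second bound.

If $\delta\ge0$, Jensen's inequality gives $u\ge c\la d\int_Bu^{-\delta}\ge c\la d\,(\int_Bu)^{-\delta}$, and the third bound follows from the second. If $\delta<0$, let $\eta:=\inf u/d>0$. Then $u\ge\la\eta^{-\delta}G(d^{-\delta})\geq c\la\eta^{-\delta}d$, so $\eta^{1+\delta}\ge c\la$.
\end{proof}

In particular, for solutions of \eqref{P},
\begin{equation}\label{energy}
I_\la(u)=\frac1N\int u^{2^*}-\la\Big(\frac1{1-\delta}-\frac12\Big)\int u^{1-\delta}=\frac1N\int u^{2^*}+O(1).
\end{equation}

\begin{proposition}\label{key}
Let $u_j$ solve \eqref{pert} with parameters $\la_j,\kappa_j,M_j$, where $M_j\to\infty$. Up to a subsequence, $\la_j\to\la\ge0$, and $u_j\to u$ weakly in $H^s(\R^N)$ and strongly in $L^r(\Om)$. If $\la=0$, then $u=0$. If $\la>0$, then $\inf u/d>0$ and $u=Gf_\la(u)$. Finally, if $u\in L^{2^*}(\Om)$, then $u_j\to u$ in $X$.
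\end{proposition}

\begin{proof}
\textit{\textbf{Step 1:}} The limit. By Lemma \ref{apriori} and $m>r$, a subsequence converges as stated and almost everywhere, and $u=0$ if $\la=0$. For $\delta\ge0$ we also have $\la_ju_j^{-\delta}\le C\la_j^{1/(1+\delta)}d^{-\delta}$. Furthermore,
\[
\int\Psi_{M_j}'(u_j)\le CM_j^{r-m}\int u_j^m\to0 .
\]
Hence the right-hand sides in \eqref{pert} converge in $L^1(\Om)$ to $f_\la(u)$, which is read as $0$ if $\la=0$. Thus $u=Gf_\la(u)$. From now on let $u\in L^{2^*}(\Om)$. By Lemma \ref{linear}(c), $u\in X$.

\step{Step 2:} Splitting at a level. Let $K>2\|u\|_\infty+2$ be so large that $f_{\la'}$ is increasing on $[K,\infty)$ for all $\la'\le\Lambda_1$. Let $j$ be so large that $M_j\ge K$, and write $f$ for the nonlinearity in the equation of $u_j$. Put
\[
\phi(t):=f(t)-f(\min\{t,K\})\ge0,\qquad w_j:=Gf(\min\{u_j,K\}),\qquad z_j:=G\phi(u_j).
\]
Then $u_j=w_j+z_j$ and $0\le z_j\le u_j$. The functions $f(\min\{u_j,K\})$ are bounded in $Y$ and converge to $f_\la(u)$ in $L^1(\Om)$. So $w_j\to u$ in $X$ by Lemma \ref{linear}(a). For $j$ large, depending on $K$, we therefore have $\|w_j\|_X\le\|u\|_X+1$ and $w_j\le K/2$. Consequently,
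\begin{equation}\label{half}
u_j\le2z_j\quad\text{on }A_j:=\{u_j>K\}.
\end{equation}

\step{Step 3:} $A_j$ is empty. Let $\Phi$ be the primitive of $\phi$ vanishing on $[0,K]$, and let $P(t):=NF(t)-atf(t)$. For $t>K$, a direct computation and \eqref{defect} give
\[
N\Phi(t)-at\phi(t)=P(t)-P(K)-(N-a)f(K)(t-K)\le c_\delta\la_jt^{1-\delta}.
\]
We apply Lemma \ref{pohozaev} to $z_j=u_j-w_j$ and use $\phi(t)\le Ct^r$:
\begin{align*}
\epsilon(1-s)[z_j]_s^2&\le\int\big(N\Phi(u_j)-au_j\phi(u_j)\big)+\int\phi(u_j)(x\cdot\na w_j+aw_j)\\
&\le C\int_{A_j}u_j^{1-\delta}+C(1+\|u\|_X)\int_{A_j}u_j^r .
\end{align*}
By \eqref{half} and Lemma \ref{refined}, it follows that
\[
\int_{A_j}u_j^m\le C[z_j]_s^2\le C(1+\|u\|_X)\big(K^{1-\delta-m}+K^{r-m}\big)\int_{A_j}u_j^m,
\]
where $C$ does not depend on $K$ or $j$. Since $m>r$ and $m>2>1-\delta$, we can fix $K$ so that the factor on the right is less than one. Then $A_j=\emptyset$ for large $j$, and $u_j=w_j\to u$ in $X$.
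\end{proof}

\proofof{Theorem \ref{compact}} Apply Proposition \ref{key} with $\kappa_j=0$. If the energies are bounded above, then $u\in L^{2^*}(\Om)$ by \eqref{energy} and Fatou's lemma.\hfill\qed

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] For $\la_0>0$ and $E\in\R$, the pairs $(\la,u)$ such that $\la\ge\la_0$, $u$ solves \eqref{P} and $I_\la(u)\le E$ form a compact subset of $\R\times X$.
\item[(b)] For every $A>0$ there is $M_A$ such that, if $M\ge M_A$, every solution of \eqref{pert} with $\|u\|\le A$ satisfies $u\le M$, and hence solves \eqref{P}.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{compact} and the lower bound in Lemma \ref{apriori}. If (b) failed, there would be solutions with $\|u_j\|\le A$ and $\|u_j\|_\infty>M_j\to\infty$. Their limit would lie in $L^{2^*}(\Om)$, contradicting Proposition \ref{key}.
\end{proof}

\section{The problem for small values of the parameter}\label{s:small}

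The next result gives the starting value of our count. Uniqueness for small $\la$ in high dimensions is known for local problems with a repulsive linear term, see \cite{NS}.

\begin{proposition}\label{small}
There is $\la_0>0$ such that \eqref{P} has exactly one solution $u_\la$ for every $\la\in(0,\la_0]$. Moreover, $\varphi=0$ is the only solution in $\xo$ of $\cL\varphi=f_\la'(u_\la)\varphi$.
\end{proposition}

\begin{proof}
Put $t_\la:=\la^{1/(1+\delta)}$. By Theorem \ref{compact}, the solutions of \eqref{P} tend to zero in $X$, uniformly as $\la\to0$. Lemma \ref{linear}(a) gives $\|u\|_X\le C\la\|u^{-\delta}\|_Y+C\|u\|_X^r$. The first term is at most $Ct_\la$ if $\delta\ge0$, by Lemma \ref{apriori}, and at most $C\la\|u\|_X^{-\delta}$ if $\delta<0$. In both cases $\|u\|_X\le Ct_\la$ for small $\la$. So, if $A$ is large, all solutions lie in
\[
\mathcal I:=\{u\in C(\Om):\ A^{-1}t_\la d\le u\le At_\la d\},
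\]
which is complete for the metric $\|\log(u/v)\|_\infty$.

For $0<t\le At_\la\max d$, the ratio $t^r/(\la t^{-\delta})$ tends to zero uniformly as $\la\to0$. Hence, for small $\la$ and such $t$,
\begin{equation}\label{contr}
t^r\le\la t^{-\delta},\qquad|tf_\la'(t)|\le\beta f_\la(t),\qquad\beta:=\tfrac12(1+|\delta|)<1 .
\end{equation}
For $u\in\mathcal I$, the first inequality and $G(d^{-\delta})\sim d$ give $cA^{-|\delta|}t_\la d\le Gf_\la(u)\le CA^{|\delta|}t_\la d$. Thus, choosing first $A$ large and then $\la$ small, $u\mapsto Gf_\la(u)$ maps $\mathcal I$ into itself. By the second inequality it is a contraction. This proves existence and uniqueness.

Finally, let $\varphi\in C_c^\infty(\Om)$. Testing \eqref{P} with $\varphi^2/u_\la$ and using Picone's inequality for both parts of $\cL$, we get $\int\varphi^2f_\la(u_\la)/u_\la\le\|\varphi\|^2$. This extends to $\varphi\in\xo$ by density. If $\cL\varphi=f_\la'(u_\la)\varphi$, then \eqref{contr} yields $\|\varphi\|^2\le\beta\|\varphi\|^2$, so $\varphi=0$.
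\end{proof}

\section{A modified energy functional}\label{s:modified}

From now on, $\la_0$ is the number given by Proposition \ref{small}, and we only consider $\la\ge\la_0$. We first extend the energy to a $C^2$ functional on $\xo$.

Let $\ul:=\eta_0G(d^{-\delta})$. We take $\eta_0>0$ so small that $\cL\ul\le\frac12\la_0\ul^{-\delta}$ and that $u\ge\ul$ for all solutions of \eqref{pert} with $\la\ge\la_0$. This is possible by Lemma \ref{apriori}. Choose $\zeta\in C^1(\R)$ with $\zeta(t)=t^{-\delta}$ for $t\ge1$, $\zeta(t)\ge\frac12$ for $t\le1$, and $\zeta$ constant for $t\le0$. Set
\[
h(x,t):=\ul^{-\delta}\zeta(t/\ul),\qquad
g(u):=\int\Big(\frac{\ul^{1-\delta}}{1-\delta}+\int_{\ul}^{u}h(x,t)\,dt\Big)dx,
\]
and
\[
I_\la(u):=\frac12\|u\|^2-\la g(u)-\frac1{2^*}\int u_+^{2^*},\qquad u\in\xo .
\]
For $u\ge\ul$ we have $g(u)=\frac1{1-\delta}\int u^{1-\delta}$, so this agrees with the earlier definition of $I_\la$.

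We have $|\partial_th|\le Cd^{-1-\delta}$ and $1+\delta<2$. By Hardy's inequality, the region $\{d<\ell\}$ contributes $O(\ell^{1-\delta})$ to $g''$. It follows that $g\in C^2(\xo)$, that $g''(u)$ is compact, and that $g$ and $\na g$ map weakly convergent sequences to convergent ones. Since $u_+^{r-1}\in L^{N/2}(\Om)$, the Hessian of $I_\la$ is a compact perturbation of the identity at every point.

\begin{lemma}\label{trunc}
Let $\la\ge\la_0$ and $\kappa\in[0,1]$. The weak solutions $u\in\xo$ of
\[
\cL u=\la h(x,u)+u_+^r+\kappa\Psi_M'(u)
\]
are exactly the solutions of \eqref{pert}. They satisfy $g_1\le g(u)\le g_2$, with positive constants $g_1,g_2$ that do not depend on $\la,\kappa,M$.
\end{lemma}

\begin{proof}
On $\{u<\ul\}$ the right-hand side is at least $\frac12\la_0\ul^{-\delta}\ge\cL\ul$. Testing with $(\ul-u)_+$ gives $u\ge\ul$, and $u\in X$ by Lemma \ref{linear}(c). The converse holds by the choice of $\ul$. The bounds on $g$ follow from $u\ge\ul$ and Lemma \ref{apriori}.
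\end{proof}

Fix a smooth bounded function $\gamma:\R\to\R$ with $\inf\gamma>0$, $0\le\gamma'\le1$, and $\gamma(t)=t$ in a neighbourhood of $[g_1,g_2]$. Let $\bar g:=\sup\gamma$. Let $C_N\ge1$ be such that $(1+2^*\kappa)^{N/2}-1\le C_N\kappa$ for $\kappa\in[0,1]$. We choose $b\in(0,1)$, then $n\in\mathbb N$, and then $\theta$ and $W$, so that
\begin{equation}\label{constants}
\frac{8b\bar g}{\cE}\le\frac1{8C_N},\qquad\frac b2\sum_{k=1}^n\frac1k>\Lambda_1,\qquad
\theta:=\min\Big\{\frac b{8n},\frac1{2\bar g}\Big\},\qquad W:=\frac{n\cE}N+1 .
\end{equation}
These numbers depend only on the data. For $E\in\R$, let
\[
\Sigma_E:=\{\la\ge\la_0:\ \eqref{P}\text{ has a solution with }|I_\la(u)-E|\le W\}.
\]
By Corollary \ref{cor}(a), $\Sigma_E$ is a compact subset of $[\la_0,\Lambda_1]$.

\begin{definition}
A \emph{staircase} is a function
\[
\sigma(t)=\nu_0+\sum_{k=1}^n(\nu_k-\nu_{k-1})\,\vartheta(t-k+1),
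\]
where $\la_0\le\nu_0\le\Lambda_1+1$, $\ 0\le\nu_k-\nu_{k-1}\le b/k$ for $1\leq k\leq n$, and $\nu_n>\Lambda_1$.
\end{definition}

Staircases form a bounded convex set. A staircase is constant on $[k-\frac14,k+\frac14]$ for every integer $k$. It satisfies $\sigma(k)=\nu_{\min\{k,n\}}$ for $k\geq0$, and
\begin{equation}\label{slope}
0\le\sigma'(t)\le\frac{8b}{1+t}\qquad\text{for }t\ge0 .
\end{equation}
The decay in \eqref{slope} will keep the number of bubbles close to an integer. The divergence of the harmonic series still lets $\sigma$ climb beyond $\Lambda_1$.

Given $M\geq1$ and a staircase $\sigma$, we define the $C^2$ functionals
\[
Q(u):=\frac1\cE\int\Psi_M(u),\qquad
\tI_\sigma(u):=I_{\la_0}(u)-\big(\sigma(Q(u))-\la_0\big)\,\gamma(g(u)).
\]
Here $Q$ counts the bubbles that are much taller than $M$. The derivative of $\tI_\sigma$ is
\begin{equation}\label{deriv}
\tI_\sigma'(u)=\cL u-\la'h(x,u)-u_+^r-\kappa\Psi_M'(u),
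\end{equation}
where
\begin{equation}\label{params}
\la':=\la_0+\big(\sigma(Q(u))-\la_0\big)\gamma'(g(u))\ge\la_0,\qquad
\kappa:=\frac{\sigma'(Q(u))\,\gamma(g(u))}{\cE}\in[0,1].
\end{equation}
The sign of $\kappa$ is what allows us to use Section \ref{s:compact}.

We use Struwe's global compactness theorem \cite{Str}, combined with the classification of positive entire solutions \cite{CGS} and their non-existence in half-spaces, in the following standard form. \emph{Let $\beta>0$ and let $v_j\rightharpoonup0$ in $H^1_0(\Om)$ satisfy $-\Delta v_j-\beta(v_j)_+^r\to0$ in $H^{-1}(\Om)$. Then there is an integer $k\ge0$ such that, along a subsequence,}
\begin{equation}\label{struwe}
\int(v_j)_+^{2^*}\to k\beta^{-N/2}\cE,\qquad\int|\na v_j|^2\to k\beta^{1-N/2}\cE .
\end{equation}

\begin{lemma}[Palais-Smale sequences]\label{PS}
Given $E$, the following holds for all sufficiently large $M$. Let $\sigma_j$ be staircases converging to a staircase $\sigma$, and suppose that
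\[
\tI_{\sigma_j}(u_j)\to e\in[E,E+1],\qquad\na\tI_{\sigma_j}(u_j)\to0 .
\]
Then there is an integer $0\le k<n$ such that, up to a subsequence, $u_j\rightharpoonup u$, where $u$ solves $(P_{\sigma(k)})$ and
\[
I_{\sigma(k)}(u)=e-\frac{k\cE}N .
\]
In particular $\sigma(k)\in\Sigma_E$. If $k=0$, the convergence is strong.
\end{lemma}

\begin{proof}
\textit{\textbf{Step 1:}} The weak limit. Since $\kappa\ge0$, $t\Psi_M'(t)\geq0$, and $\sigma$ and $\gamma$ are bounded, \eqref{deriv} gives, for every staircase and every $v\in\xo$,
\[
\tI_\sigma(v)-\frac1{2^*}\tI_\sigma'(v)v\ge\frac1N\|v\|^2-C\big(1+\|v\|^{\max\{1,1-\delta\}}\big),
\]
with $C$ independent of $\sigma$ and $M$. Hence $\|u_j\|\le A$ for large $j$, where $A$ depends only on $E$ and the data. We require $M\ge M_A$, with $M_A$ as in Corollary \ref{cor}(b).

Up to a subsequence, $u_j\to u$ weakly and almost everywhere, $Q(u_j)\to Q_\infty$, and the numbers in \eqref{params} converge to some $\la'$ and $\kappa$. Passing to the limit in \eqref{deriv} and using Lemma \ref{trunc}, we find that $u$ solves \eqref{pert} with these parameters. By Corollary \ref{cor}(b), $u\le M$ and $u$ solves $(P_{\la'})$. Also $g(u_j)\to g(u)\in[g_1,g_2]$. Therefore
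\begin{equation}\label{limitparams}
\la'=\sigma(Q_\infty),\qquad\kappa=\frac{\sigma'(Q_\infty)g(u)}{\cE}.
\end{equation}

\step{Step 2:} The number of bubbles. Let $v_j:=u_j-u$. The operator $(-\Delta)^s$ is compact from $\xo$ to its dual. The functions $\Psi_M(t)-t_+^{2^*}$ and $\Psi_M'(t)-2^*t_+^r$ are bounded and continuous. By the Brezis-Lieb lemma \cite{BL} and its version for derivatives, we obtain
\[
-\Delta v_j-(1+2^*\kappa)(v_j)_+^r\to0\ \text{ in }H^{-1}(\Om),\qquad
Q(u_j)=\frac1\cE\int(v_j)_+^{2^*}+o(1).
\]
So \eqref{struwe} gives an integer $k\geq0$ with $Q_\infty=k(1+2^*\kappa)^{-N/2}$. By \eqref{limitparams}, \eqref{slope} and \eqref{constants},
\[
0\le k-Q_\infty\le C_N\kappa\,Q_\infty\le C_N\frac{8b\bar g}{\cE}\le\frac18 .
\]
Thus $\sigma$ is constant near $Q_\infty$. It follows that $\kappa=0$, $Q_\infty=k$ and $\la'=\sigma(k)$. Since $\la'\le\Lambda_1$, we have $k<n$.

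\step{Step 3:} The level. By \eqref{struwe} with $\beta=1$, and since $[v_j]_s\to0$,
\[
e=I_{\la_0}(u)+\frac{k\cE}N-\big(\sigma(k)-\la_0\big)g(u)=I_{\sigma(k)}(u)+\frac{k\cE}N .
\]
If $k=0$, then $v_j\to0$ in $\xo$.
\end{proof}

\section{Existence of infinitely many solutions}\label{s:infinite}

We can now prove the main results. We write $\deg_2$ for the degree modulo two recalled in Appendix \ref{a:parity}. Homology is singular homology with coefficients in $\mathbb Z_2$.

\proofof{Theorem \ref{window}} Let $\theta$ and $W$ be as in \eqref{constants}, and let $E_0:=|I_{\la_0}(u_{\la_0})|+W+1$. Fix $E\ge E_0$. Suppose, for a contradiction, that
\begin{equation}\label{absurd}
\text{$\Sigma_E$ contains no closed interval of length $\theta$.}
\end{equation}
For $\la\in[\la_0,\infty)\setminus\Sigma_E$, Lemma \ref{trunc} and Corollary \ref{cor}(a) allow us to define
\[
D(\la):=\deg_2\big(\na I_\la,\{I_\la<E\}\big).
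\]
By Proposition \ref{small}, $\la_0\notin\Sigma_E$ and $D(\la_0)=1$. For $\la>\Lambda_1$ there is no solution, so $D(\la)=0$. By \eqref{absurd}, we can go from $\la_0$ to a value beyond $\Lambda_1$ in finitely many steps of length between $\theta$ and $2\theta$, always landing outside $\Sigma_E$. A contradiction therefore follows from the next claim.

\step{Claim:} If $\la_1,\la_2\notin\Sigma_E$, $\la_0\le\la_1\le\Lambda_1$ and $\theta\le\la_2-\la_1\le2\theta$, then $D(\la_1)=D(\la_2)$.

\step{Step 1:} The jump of $D$. On the open set $\{g>0\}$, which contains all solutions, define the $C^2$ function $\rho$ by $I_{\rho(u)}(u)=E$. Then
\begin{equation}\label{rho}
I_\la(u)-E=(\rho(u)-\la)\,g(u),\qquad g(u)\na\rho(u)=\na I_\la(u)\big|_{\la=\rho(u)}.
\end{equation}
Let $\cK$ be the set of critical points of $\rho$ in $\{\la_1<\rho<\la_2\}$. These are the solutions of energy $E$ with parameter in $(\la_1,\la_2)$, and they form a compact set. At each of them, $\na^2\rho=g^{-1}\na^2I_\la$ with $\la=\rho(u)$. We show that
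\begin{equation}\label{jump}
D(\la_2)=D(\la_1)+\deg_2\big(\na\rho,\{\la_1<\rho<\la_2\}\big).
\end{equation}

Take $\eta'>0$ so small that $[\la_1,\la_1+\eta']$ and $[\la_2-\eta',\la_2]$ are disjoint from each other and from $\Sigma_E$. Let $\pi$ be a smooth non-decreasing function equal to $\la_1$ on $(-\infty,\la_1]$, to the identity on $[\la_1+\eta',\la_2-\eta']$, and to $\la_2$ on $[\la_2,\infty)$. For $t\in[0,1]$, consider
\[
\mathcal F_t(u):=\na I_\la(u)\big|_{\la=(1-t)\la_2+t\pi(\rho(u))}.
\]
This is a $C^1$ homotopy, and its derivatives in $u$ are compact perturbations of the identity. A zero with $\rho(u)\le\la_2$ is a solution with parameter in $[\la_1,\la_2]$. By \eqref{rho}, its energy is at most $E+2\theta\bar g\le E+1$. So these zeros form a compact set. None of them has $\rho(u)=\la_2$, because $\la_2\notin\Sigma_E$. Hence
\[
D(\la_2)=\deg_2\big(\mathcal F_0,\{\rho<\la_2\}\big)=\deg_2\big(\mathcal F_1,\{\rho<\la_2\}\big).
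\]
On $\{\rho<\la_1\}$ we have $\mathcal F_1=\na I_{\la_1}$, which contributes $D(\la_1)$. A zero of $\mathcal F_1$ with $\la_1\le\rho(u)<\la_2$ is a solution with parameter $\pi(\rho(u))$ and energy in $[E-1,E+1]$. So $\pi(\rho(u))\in\Sigma_E$, which forces $\la_1+\eta'<\rho(u)<\la_2-\eta'$. Thus these zeros are exactly the points of $\cK$, and $\mathcal F_1=g\na\rho$ near them. This proves \eqref{jump}.

\step{Step 2:} Two staircases that avoid $\Sigma_E$. Put $\nu_0:=\la_2$. By \eqref{absurd}, we can choose successively
\[
\nu_k\in\Big[\nu_{k-1}+\frac b{2k},\ \nu_{k-1}+\frac b{2k}+\theta\Big]\setminus\Sigma_E,\qquad k=1,\dots,n .
\]
Since $\Sigma_E$ is closed, there is $\eta\in(0,\theta]$ such that no interval $[\nu_k-\eta,\nu_k]$, $1\le k\le n$, meets $\Sigma_E$. Let $\sigma_1$ and $\sigma_0$ have the values
\[
(\la_2,\ \nu_1,\dots,\nu_n)\qquad\text{and}\qquad(\la_1,\ \nu_1-\eta,\dots,\nu_n-\eta),
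\]
respectively, at $0,1,\dots,n$. By \eqref{constants}, both are staircases, and $\eta\le\sigma_1-\sigma_0\le2\theta$. For $\tau\in[0,1]$, the staircase $\sigma_\tau:=(1-\tau)\sigma_0+\tau\sigma_1$ satisfies
\begin{equation}\label{avoid}
\sigma_\tau(k)\notin\Sigma_E\quad\text{for }1\le k\le n .
\end{equation}

Fix $M$ as in Lemma \ref{PS}, with also $u\le M$ for all $u\in\cK$. We have
\[
\tI_{\sigma_\tau}=\tI_{\sigma_0}-\tau B,\qquad B(u):=(\sigma_1-\sigma_0)(Q(u))\,\gamma(g(u)),\qquad0<\inf B\le\sup B\le1 .
\]
Define $R\in C^2(\xo)$ by $R:=(\tI_{\sigma_0}-E)/B$. If $R(u)=\tau\in[0,1]$, then
\[
\tI_{\sigma_\tau}(u)=E\qquad\text{and}\qquad\na\tI_{\sigma_\tau}(u)=B(u)\na R(u).
\]
By Lemma \ref{PS} and \eqref{avoid}, only $k=0$ can occur along a Palais-Smale sequence of $R$ in $R^{-1}[0,1]$. Hence $R$ satisfies the Palais-Smale condition there. Moreover, a critical point at level $\tau$ is a solution of energy $E$ with parameter $\sigma_\tau(0)\in\Sigma_E$. So $0<\tau<1$, and the point lies in $\cK$.

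Conversely, near $\cK$ we have $Q<\frac14$ and $\gamma(g)=g$. Therefore
\begin{equation}\label{Rrho}
R=\frac{\rho-\la_1}{\la_2-\la_1}\quad\text{in a neighbourhood of }\cK,
\end{equation}
and $\cK$ is exactly the critical set of $R$ in $R^{-1}[0,1]$.

\step{Step 3:} The sublevel sets of $R$. The numbers $\sigma_0(0)=\la_1$ and $\sigma_1(0)=\la_2$ also lie outside $\Sigma_E$. By Lemma \ref{PS}, neither $\tI_{\sigma_0}$ nor $\tI_{\sigma_1}$ has a Palais-Smale sequence at any level in $[E,E+1]$. Since $0<B\le1$, the sets
\[
A_0:=\{\tI_{\sigma_0}\le E\},\quad A_1:=\{\tI_{\sigma_1}\le E\},\quad A_2:=\{\tI_{\sigma_0}\le E+1\},\quad A_3:=\{\tI_{\sigma_1}\le E+1\}
\]
satisfy $A_0\subset A_1\subset A_2\subset A_3$. By the deformation lemma, the inclusions $A_0\subset A_2$ and $A_1\subset A_3$ induce isomorphisms in homology. The first fact makes $H_*(A_1)\to H_*(A_2)$ surjective, and the second makes it injective. Hence $H_*(A_0)\to H_*(A_1)$ is an isomorphism too. As $A_0=\{R\le0\}$ and $A_1=\{R\le1\}$, this means that
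\[
H_*\big(\{R\le1\},\{R\le0\}\big)=0 .
\]
Lemma \ref{parity} now gives $\deg_2(\na R,\{0<R<1\})=0$. By \eqref{Rrho} and \eqref{jump}, $D(\la_1)=D(\la_2)$. This proves the claim and the theorem.\hfill\qed

\proofof{Theorem \ref{main}} Let $E_j:=E_0+3jW$, so that the windows $[E_j-W,E_j+W]$ are pairwise disjoint. Consider the intervals $[i\theta/2,(i+1)\theta/2]$, $i\in\mathbb Z$, contained in $[0,\Lambda_1]$, and let $i_0$ be their number. By the proof of Theorem \ref{window}, each $\Sigma_{E_j}$ contains one of them. So one of them is contained in $\Sigma_{E_j}$ for a set of indices $j$ of upper density at least $1/i_0$. Let $\mathcal J$ be its interior.

For every $\la\in\mathcal J$ and each such $j$, the problem \eqref{P} has a solution with energy in $[E_j-W,E_j+W]$. This proves (b) with $c=1/(3Wi_0)$. It also proves (a), since $\|u\|_\infty$ tends to infinity with the energy by \eqref{energy}.\hfill\qed

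\proofof{Theorem \ref{singular}} Apply Proposition \ref{key}, with $\kappa_j=0$, to the sequence in Theorem \ref{main}(a). Its limit $u_*$ lies in $H^s(\R^N)\cap L^r(\Om)$ and satisfies $\inf u_*/d>0$. Since $f_\la(u_j)\to f_\la(u_*)$ in $L^1(\Om)$, it solves the equation in the sense of distributions. If $u_*$ belonged to $L^{2^*}(\Om)$, the sequence would converge in $X$, contradicting $\|u_j\|_\infty\to\infty$.\hfill\qed

\appendix

\section{The linear problem}\label{a:linear}

\proofof{Lemma \ref{linear}} (a) Let $G_0$ be the Green operator of $-\Delta$ in $\Om$. It is classical that $G_0$ is bounded from $Y$ to $C^{1,\alpha}(\overline\Om)$ for some $\alpha>0$, see \cite{GL}. Let $v=G_0\mu$ with $\|\mu\|_Y\le1$. Then $v$ is Lipschitz in $\R^N$, and for every $\alpha'\in(0,1)$ interior estimates give
\[
[\na v]_{C^{\alpha'}(B_{d(x)/2}(x))}\le C_{\alpha'}\,d(x)^{-\alpha'}.
\]
Take $1+\alpha'>2s$, and split the integral defining $(-\Delta)^sv(x)$ at distance $d(x)/2$ from $x$. This yields $|(-\Delta)^sv|\le Cd^{-\varrho'}$ in $\Om$, for any fixed $\varrho'$ with $\max\{2s-1,0\}<\varrho'<\varrho$. The same estimates show that the functions $(-\Delta)^sv$ are locally equicontinuous in $\Om$. Hence $T:=(-\Delta)^sG_0$ is compact on $Y$.

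If $\mu+\epsilon T\mu=0$, then $\cL G_0\mu=0$, so $\mu=0$. By the Fredholm alternative, $1+\epsilon T$ is invertible on $Y$, and $G=G_0(1+\epsilon T)^{-1}$.

(b) The kernel of $G$ is the Green function of the process with generator $-\cL$ killed on leaving $\Om$. For bounded connected $C^{1,1}$ open sets and $N\geq3$, the estimate \eqref{green} is Theorem 1.1 of Chen-Kim-Song-Vondra\v cek \cite{CKSV}.

(c) We follow Brezis-Kato \cite{BK}. Let $V:=\mu/u$ on the set where $|u|>K$ and $|u|^r>d^{-\varrho}$, and let $V:=0$ elsewhere. Then $\mu_0:=\mu-Vu$ belongs to $Y$, and $\|V\|_{N/2}\to0$ as $K\to\infty$. By \eqref{green} and the Hardy-Littlewood-Sobolev inequality, for large $K$ the map $v\mapsto G(Vv)$ is a contraction both on $L^{2^*}(\Om)$ and on $L^{Nr}(\Om)$. Since $u=G\mu_0+G(Vu)$, the Neumann series shows that $u\in L^{Nr}(\Om)$. Then $|u|^r\in L^N(\Om)$, so $u$ is bounded by \eqref{green} and (a). Hence $\mu\in Y$ and $u\in X$.\hfill\qed

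\section{Degree and Morse theory modulo two}\label{a:parity}

Let $\mathcal O\subset\xo$ be open. Let $\mathcal F:\mathcal O\to\xo$ be a $C^1$ map whose zero set is compact and whose derivative at each zero is Fredholm of index zero. Then $\deg_2(\mathcal F,\mathcal O)\in\mathbb Z_2$ is the parity of the number of solutions of $\mathcal F(u)=y$ in a small neighbourhood of the zero set, where $y$ is a small regular value.

This degree depends only on $\mathcal F$ near its zero set, and it is additive. It is invariant under $C^1$ homotopies whose zero set in $[0,1]\times\mathcal O$ is compact and whose derivatives in $u$ are Fredholm of index zero there \cite{BF,PR}. In particular, it is unchanged when $\mathcal F$ is multiplied by a positive $C^1$ function.

\begin{lemma}\label{parity}
Let $R\in C^2(\xo)$ satisfy the Palais-Smale condition in $R^{-1}[0,1]$, and let $0$ and $1$ be regular values. Assume that, at each critical point in $R^{-1}[0,1]$, the Hessian is a compact perturbation of a positive multiple of the identity. If $H_*(\{R\le1\},\{R\le0\})=0$, then $\deg_2(\na R,\{0<R<1\})=0$.
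\end{lemma}

\begin{proof}
We use the perturbation of Marino-Prodi \cite{MP}. The critical set $\cK$ of $R$ in $R^{-1}[0,1]$ is compact. Choose a neighbourhood $\mathcal V$ of $\cK$, made of finitely many small closed balls, with the following properties: $R(\mathcal V)$ lies in a compact subset of $(0,1)$, $\na R$ is proper on $\mathcal V$, and on $\mathcal V$ the Hessian is Fredholm with finite Morse index. Let $\chi$ be a smooth bounded function with bounded gradient, supported in $\mathcal V$ and equal to $1$ on an open neighbourhood $\mathcal V'$ of $\cK$. By the Palais-Smale condition, $\|\na R\|$ is bounded away from zero on $R^{-1}[0,1]\setminus\mathcal V'$.

By the Sard-Smale theorem, $\na R|_{\mathcal V'}$ has arbitrarily small regular values $y$. For such $y$, the functional $R_y:=R-\chi\langle y,\cdot\rangle$ has the same sublevel sets as $R$ at the levels $0$ and $1$, and it satisfies the Palais-Smale condition between them. Its critical points there are the solutions of $\na R=y$ in $\mathcal V'$. They are finite in number, non-degenerate, and of finite Morse index. By the Morse relations \cite[Chapter I]{Cha}, their number has the parity of the Euler characteristic of the pair $(\{R\le1\},\{R\le0\})$, which is zero.
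\end{proof}

\end{document}
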